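\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hn}{\mathcal H^{n-1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\res}{\llcorner}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator*{\osc}{osc}

\title[Critical points of a cohesive phase field model]{Critical points of a phase field model for cohesive fracture in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, in every dimension, bounded critical points of a scalar phase field energy with strength degradation converge to equilibria of a cohesive fracture model. Neither minimality nor any information on the energies is assumed. The limit stress satisfies the strength criterion, the traction across the crack obeys the cohesive law up to an integer (possibly infinite) multiplicity, and the crack is stationary for inner variations. The proof writes the concentrating part of the stress--energy tensor as a sum of two positive semidefinite tensors. If the Morse index is bounded, then on the regular part of the crack either the multiplicity is one or the material slips undamaged at the yield stress.
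\end{abstract}
\maketitle

\section{Introduction}

In a cohesive theory of fracture the two faces of a crack keep interacting after they have separated \cite{Bar}. For a scalar displacement $u\in BV(\Omega)$, as in antiplane shear, the energy is
\begin{equation}\label{Phi}
\Phi(u):=\int_\Omega h(|\nabla u|)\,dx+\ell|D^cu|(\Omega)+\int_{J_u}g(|[u]|)\,d\Hn .
\end{equation}
The function $g$ is concave and bounded, with $g(0)=0$ and $g'(0)=\ell$. The function $h$ equals $t^2$ for $t\le\ell/2$ and $\ell t-\ell^2/4$ for larger $t$. The number $\ell$ is the strength of the material. An equilibrium of $\Phi$ has three properties. The stress is divergence free and bounded by $\ell$. The traction across the crack equals $g'(|[u]|)$. The energy does not change to first order when the crack is moved.

Conti, Focardi and Iurlano \cite{CFI} derived \eqref{Phi} as the $\Gamma$-limit of functionals of Ambrosio--Tortorelli type \cite{AT}, in which a damage variable lowers the stiffness. Their result has been extended to vector-valued maps \cite{CFI2,Col} and to wide classes of constitutive functions \cite{ACF}. In a second family of approximations damage lowers the strength. This family originates in \cite{AMV} and has been developed in \cite{BMMZ,VHCD,BM}. Its $\Gamma$-limit is again of the form \eqref{Phi}; see \cite{DOT}, and \cite{MNVD} for a discrete version.

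All these theorems describe global minimizers, and the states of mechanical interest are often not of this kind. A large body loaded below its strength stays intact, although breaking it would lower the energy. Moreover, the alternate minimization used in computations stops at critical points. To justify a phase field model one therefore has to know whether its \emph{critical points} converge to equilibria of $\Phi$.

For the Allen--Cahn energy the corresponding question was settled by Hutchinson and Tonegawa \cite{HT}: the interfaces converge to a minimal hypersurface with integer multiplicity. Much less is known in fracture. Critical points of the Ambrosio--Tortorelli functional were studied in one dimension in \cite{FLS}. In higher dimension they were studied in \cite{BMR}, assuming that the energies converge, and in the plane in \cite{BRR}, assuming that the phase field part of the energy converges. In the cohesive case the closest earlier result is due to Bonacini and Iurlano \cite{BI}, who treat the functionals of \cite{CFI} in one dimension.

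We answer the question in every dimension, with no assumption on the energies, for the strength degradation model
\begin{equation}\label{Feps}
F_\eps(u,z):=\int_\Omega\Big(\min_{P\in\R^n}\big(|\nabla u-P|^2+\kappa(z)|P|\big)+\eta_\eps|\nabla u|^2+\frac{z^2}{4\eps}+\eps|\nabla z|^2\Big)dx .
\end{equation}
Here $z\in[0,1]$ is the damage, the strength $\kappa$ decreases from $\ell$ to $0$, and $0<\eta_\eps=o(\eps)$ is the residual stiffness used in \cite[Corollary 3.4]{CFI}. The associated cohesive law is
\begin{equation}\label{g}
g(s):=\min_{0\le b\le1}\big(b^2+s\kappa(b)\big).
\end{equation}
The prototype is $\kappa(z)=\ell(1-z)^2$, as in \cite{MNVD}, for which $g(s)=\ell s/(1+\ell s)$. The general assumptions on $\kappa$ are \eqref{k1} and \eqref{k2} below.

\begin{theorem}\label{t:intro}
Let $\Omega\subset\R^n$ be open, $n\ge2$, and let $(u_\eps,z_\eps)$ be critical points of $F_\eps$, with $u_\eps$ bounded in $L^\infty(\Omega)$.

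Then, along a subsequence, $u_\eps$ converges in $L^1_\loc$ to some $u\in BV_\loc(\Omega)$, and the stresses converge strongly in $L^2_\loc$ to the divergence-free field $\sigma=h'(|\nabla u|)\nabla u/|\nabla u|$. There is a function $N:J_u\to\N\cup\{\infty\}$ such that
\[
\sigma\cdot\nu_u=g'\big(|[u]|/N\big)\qquad\text{$\Hn$-a.e.\ on $J_u$}.
\]
The energy densities converge to that of \eqref{Phi} with $g$ replaced by $Ng(\cdot/N)$, and $u$ is stationary for inner variations of this energy.
\end{theorem}

Thus the limit crack behaves as $N$ superposed cracks which share the opening equally. The value $N=\infty$ describes slip at the yield stress.

The main difficulty is that a critical point might contain a crack which is corrugated or branched at the scale $\eps$. The traction across such a crack would be unrelated to $g$. In \cite{HT} microstructure is excluded by means of the monotonicity formula, which comes from a discrepancy estimate in the spirit of Modica \cite{Mod}. These tools are in general unavailable for systems; see \cite{Bet} for the planar vectorial Allen--Cahn equation.

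We use a different mechanism. The damage is the Yukawa potential of a nonnegative source, so the force it exerts is an attraction between pairs of plastically deformed points. We rewrite this force as a stress, as Irving and Kirkwood \cite{IK} did for particle systems. The part of the stress--energy tensor which concentrates on the crack then becomes a sum of two positive semidefinite tensors. Its normal component must vanish in the limit, and hence the normal components of both summands vanish. The first of these two conditions says that the level sets of $u_\eps$ are flat. The second says that distinct sheets of the crack do not interact.

The sheets may still be arranged on many different scales, and they may be accompanied by arbitrarily small ones. To show that they all have the same opening we combine the conservation of the flux across the crack with the constancy of the tension along it, through a stopping time argument. As in Allard's integrality theorem \cite{All}, the constancy lemma takes the place of a monotonicity formula.

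The result has the following limits. It is an interior result for scalar displacements, and it applies where an irreversibility constraint on $z$ is inactive. The laws we consider have positive traction at every finite opening. The functionals of \cite{CFI} themselves are not covered: stiffness degradation produces a compressive stress of the same order as the attraction, and positivity is lost. We also do not construct examples with $N>1$.

Section~\ref{s:not} contains the notation and the tools taken from the literature. The precise results are stated in Section~\ref{s:main}. Section~\ref{s:prop} proves uniform estimates and the stress--energy identity. Sequences converging to a flat crack are analysed in Section~\ref{s:flat}, and the general case is treated in Section~\ref{s:gen}. Section~\ref{s:further} deals with critical points of bounded index.

\section{Notation and preliminaries}\label{s:not}

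We write $x=(x',x_n)$, $\Id':=\Id-e_n\otimes e_n$, and $\dive_\nu X:=(\Id-\nu\otimes\nu):\nabla X$ for a unit vector $\nu$. Positive constants $c,C$ may change within a proof. They depend on $n$, on $\kappa$, on the bound for $u$, and on the fixed open sets under consideration. The symbol $\wto$, applied to measures, denotes local weak$^*$ convergence.

\subsection{Functional setting}
For $BV$ functions we follow \cite{AFP}. We denote by $S_u$ the approximate discontinuity set, so that $\Hn(S_u\setminus J_u)=0$. The normal $\nu_u$ is oriented so that $[u]=u^+-u^->0$.

Let $u\in BV_\loc\cap L^\infty$ and let $\sigma\in L^\infty$ be divergence free. Then $(\sigma\cdot Du):=\dive(u\sigma)$ is a measure, and $|(\sigma\cdot Du)|\le\|\sigma\|_{L^\infty(U)}|Du|$ on each open set $U$. Its absolutely continuous part is $\sigma\cdot\nabla u$. Its restriction to $J_u$ is $[u]\,(\sigma\cdot\nu_u)\Hn\res J_u$, where $\sigma\cdot\nu_u$ is the normal trace. See \cite{Anz,CDC}.

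\subsection{Three tools}
Let $Y_\eps(x)=\eps^{1-n}Y_1(x/\eps)$ be the decaying fundamental solution of $-\eps\Delta+\frac1{4\eps}$ in $\R^n$. It is positive, radial and strictly decreasing. Hence
\[
K_\eps(x):=-x\otimes\nabla Y_\eps(x)
\]
is a positive multiple of $x\otimes x$. Solving the one-dimensional equation and integrating by parts, one finds
\begin{equation}\label{kernel}
\int_{\R^{n-1}}Y_\eps(x',x_n)\,dx'=e^{-|x_n|/2\eps},\qquad\int_{\R^{n-1}}K_\eps(x',0)\,dx'=\Id'.
\end{equation}
We have $Y_1+|K_1|\le C|x|^{3/2-n}e^{-|x|/4}$. Therefore, if a measure $m\ge0$ satisfies $m(B_\rho)\le D\rho^{n-1}$ for all balls, then
\begin{equation}\label{pot}
(Y_\eps+|K_\eps|)*m\le CD,\qquad (|x|\,|K_\eps|)*m\le CD\eps .
\end{equation}
The region $|x-y|\notin[\eps/R,R\eps]$ contributes at most $CDR^{-1/2}$ to the first convolution. In the same way, $|Y_\eps*m(x)-Y_\eps*m(y)|\le CD(|x-y|/\eps)^{1/2}$.

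The second tool is Allard's strong constancy lemma \cite{All}; see also \cite{DDG}.

\begin{lemma}\label{l:allard}
Let $U\subset\R^d$ be open and let $f_k\ge0$ be bounded in $L^1(U)$. Assume that $|\int f_k\dive X|\le\delta_k\|X\|_{C^1}$ for all $X\in C^1_c(U;\R^d)$, with $\delta_k\to0$. Then $(f_k)$ is precompact in $L^1_\loc(U)$.
\end{lemma}

The third tool is monotone regression. Let $I$ be a bounded interval and $f\in H^1(I)$. Let $f^\uparrow$ be the $L^2$-projection of $f$ onto the nondecreasing functions. It is the derivative of the convex envelope of a primitive of $f$, see \cite{BBBB}. Hence it is continuous, and it agrees with $f$ outside an open set on whose components it is constant. In particular
\begin{equation}\label{iso}
0\le(f^\uparrow)'\le(f')_+\qquad\text{a.e.\ in }I.
\end{equation}
The map $f\mapsto f^\uparrow$ is a contraction in $L^2$. It preserves order and integrals, so by \cite{CT} it is also a contraction in $L^1$.

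\section{The main results: convergence, cohesive law and multiplicity}\label{s:main}

We assume that $\kappa\in C^2([0,1])$ satisfies
\begin{gather}
\kappa(0)=\ell>0,\quad\kappa(1)=\kappa'(1)=0,\quad\kappa'<0\text{ on }[0,1),\quad(1-z)|\kappa'(z)|\le C\kappa(z),\label{k1}\\
z\mapsto z/|\kappa'(z)|\text{ is strictly increasing on }[0,1).\label{k2}
\end{gather}
Examples are $\kappa(z)=\ell(1-z)^q$ with $q\ge2$. The minimum in \eqref{g} is attained at the unique solution $b(s)\in[0,1)$ of
\[
2b=s|\kappa'(b)|,
\]
and $g'(s)=\kappa(b(s))$. Thus $g$ is $C^1$, increasing and strictly concave, and $\sup g=1$. The ratio $g(s)/s$ decreases strictly, starting from $\ell$. We set
\[
g_N(s):=Ng(s/N)\quad\text{for }N\in\N=\{1,2,\dots\},\qquad g_\infty(s):=\ell s .
\]

Given $(u,z)$, let $\nu:=\nabla u/|\nabla u|$, with $\nu:=e_n$ where $\nabla u=0$. The optimal $P$ in \eqref{Feps} is $p\nu$, where $p:=(|\nabla u|-\kappa(z)/2)_+$. The stress is $\sigma:=2(\nabla u-p\nu)+2\eta_\eps\nabla u$. A \emph{critical point} is a pair $(u,z)\in H^1_\loc(\Omega)^2$, with $0\le z\le1$, which solves in the weak sense
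\begin{equation}\label{EL}
\dive\sigma=0,\qquad-\eps\Delta z+\frac z{4\eps}=m:=\frac12|\kappa'(z)|\,p .
\end{equation}
Theorem~\ref{t:intro} is contained in the following statement.

\begin{theorem}\label{t:main}
Let $\eps_k\to0$ and $0<\eta_{\eps_k}=o(\eps_k)$. Let $(u_k,z_k)$ be critical points of $F_{\eps_k}$ in $\Omega$, with $\sup_k\|u_k\|_\infty<\infty$. There are a subsequence, a function $u\in BV_\loc(\Omega)$ and a Borel function $N:J_u\to\N\cup\{\infty\}$ with the following properties.
\begin{itemize}
\item[(i)] $(u_k,z_k)\to(u,0)$ in $L^1_\loc$, and $\sigma_k\to\sigma:=h'(|\nabla u|)\nabla u/|\nabla u|$ in $L^2_\loc$. Moreover $\dive\sigma=0$, $|\sigma|\le\ell$, and the singular part of $(\sigma\cdot Du)$ on $\Omega\setminus J_u$ is $\ell|D^cu|$.
\item[(ii)] $\sigma\cdot\nu_u=g'([u]/N)$ holds $\Hn$-a.e.\ on $J_u$.
\item[(iii)] The integrands of $F_{\eps_k}(u_k,z_k)$ converge locally weakly$^*$ to
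\[
h(|\nabla u|)\,dx+\ell|D^cu|+g_N([u])\,\Hn\res J_u .
\]
\item[(iv)] For all $X\in C^1_c(\Omega;\R^n)$, with $\nu^c:=dD^cu/d|D^cu|$,
\begin{multline*}
\int_\Omega\big(h(|\nabla u|)\Id-\sigma\otimes\nabla u\big):\nabla X\,dx+\ell\int_\Omega\dive_{\nu^c}X\,d|D^cu|\\
+\int_{J_u}g_N([u])\dive_{\nu_u}X\,d\Hn=0 .
\end{multline*}
\end{itemize}
\end{theorem}

\begin{remark}
Suppose that $u_k$ has uniformly bounded Dirichlet data on a part of the boundary and zero traction on the rest. Then the bound on $u_k$ follows from the maximum principle, so the theorem applies to all critical points of such problems.

Since $g_N(s)>g(s)$ for $N\ge2$ and $s>0$, the energy densities converge to that of $\Phi$ if and only if $N=1$ a.e. In that case (i), (ii) and (iv) are the equilibrium conditions of $\Phi$.
\end{remark}

We say that $(u,z)$ is \emph{unstable in} an open set $U$ if there are $f,\zeta\in H^1\cap L^\infty$, compactly supported in $U$, such that $0\le z+t\zeta\le1$ for small $|t|$ and
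\[
\limsup_{t\to0}t^{-2}\big(F_\eps(u+tf,z+t\zeta)-F_\eps(u,z)\big)<0 .
\]
The energies here are computed on a neighbourhood of the supports. The \emph{index} is at most $j$ if there are no $j+1$ disjoint sets in which $(u,z)$ is unstable. Local minimizers have index zero, and a bound on the Morse index bounds the index.

A point $x\in J_u$ is \emph{regular} if, for every $\delta>0$, the set $\{u^-(x)+\delta<u<u^+(x)-\delta\}$ has measure zero in some neighbourhood of $x$. This is the case if, near $x$, the crack is a Lipschitz graph and $u$ is continuous up to it from either side.

\begin{theorem}\label{t:index}
If the critical points in Theorem~\ref{t:main} have bounded index, then $N\in\{1,\infty\}$ at $\Hn$-a.e.\ regular point. In other words, the cohesive law $\sigma\cdot\nu_u=g'([u])$ holds at almost every regular point at which $\sigma\cdot\nu_u<\ell$.
\end{theorem}

\section{Properties of the critical points}\label{s:prop}

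We shall rescale repeatedly, and for this reason we introduce a third parameter. Fix $M>0$. A \emph{solution} with parameters $0<\eta\le\eps\le1$ and $0<\gamma\le1$ is a weak solution of \eqref{EL} with $0\le z\le1$ and $\osc u\le M$, where now
\[
p:=\big(|\nabla u|-\gamma\kappa(z)/2\big)_+,\qquad\sigma^0:=\frac2\gamma(\nabla u-p\nu),\qquad\sigma:=\sigma^0+2\eta\nabla u .
\]
Critical points correspond to $\gamma=1$. If $(u,z)$ is a solution and $\eps\le r\le1$, then $(u,z)(x_0+r\,\cdot)$ is a solution with parameters $(\eps/r,\eta/r,\gamma r)$. The stress is unchanged, and the integrals of $p$ and $m$ are divided by $r^{n-1}$.

We have $|\sigma^0|\le\kappa(z)$, and $\sigma^0=\kappa(z)\nu$ where $p>0$. Therefore
\begin{equation}\label{divcurl}
\dive(u\sigma)=\sigma\cdot\nabla u=\frac\gamma2|\sigma^0|^2+\kappa(z)p+2\eta|\nabla u|^2 .
\end{equation}
The stress is Lipschitz continuous and strongly monotone in $\nabla u$, and Lipschitz continuous in $z$. Difference quotients thus give $u,z\in H^2_\loc$. We denote by $\Omega^\eps$ the set of points of $\Omega$ at distance more than $\eps$ from $\partial\Omega$.

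\begin{lemma}\label{l:moser}
Every solution satisfies $z\le1-c$ in $\Omega^\eps$.
\end{lemma}

\begin{proof}
We may assume $\eps=1$, $\Omega=B_1$ and $|u|\le M$. Fix $0<\delta\le\eta$ and set $\omega:=-\log(1+\delta-z)$. For $L\ge1$ let $\tilde\kappa:=\kappa(z)+L\eta$. By \eqref{k1}, $|\nabla\tilde\kappa|\le C\tilde\kappa|\nabla\omega|$.

Let $\varphi\in H^1\cap L^\infty$ have compact support, and let $\Xi:=2|\nabla\varphi|+|\varphi||\nabla\tilde\kappa|/\tilde\kappa$. We test $\dive\sigma=0$ with $u\varphi^2/\tilde\kappa$. Since $\eta/\tilde\kappa\le1/L$, Young's inequality gives
\begin{align*}
\int\frac{\kappa(z)p+2\eta|\nabla u|^2}{\tilde\kappa}\varphi^2&\le M\int\frac{\kappa(z)+2\eta|\nabla u|}{\tilde\kappa}|\varphi|\,\Xi\\
&\le\int\frac{\eta|\nabla u|^2}{\tilde\kappa}\varphi^2+L\int\varphi^2+\frac{2M^2}L\int\Xi^2 .
\end{align*}
As $(\kappa(z)p+\eta p^2)/\tilde\kappa\ge p-L$, we obtain
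\begin{equation}\label{form}
\int p\varphi^2\le2L\int\varphi^2+\frac CL\int\big(|\nabla\varphi|^2+\varphi^2|\nabla\omega|^2\big).
\end{equation}
By \eqref{k1} we also have $m\le Cp(1-z)$. The equation for $z$ therefore gives
\[
\Delta\omega\ge|\nabla\omega|^2+\tfrac14(e^\omega-1)-Cp .
\]
Test this inequality with $\varphi^2$, where $\varphi=\psi e^{\beta\omega/2}$, $\beta\ge0$ and $\psi\in C^1_c(B_1)$. Use \eqref{form} with $L$ a large multiple of $1+\beta$. The result is
\[
\int\big((1+\beta)|\nabla\omega|^2+e^\omega\big)\psi^2e^{\beta\omega}\le C(1+\beta)\int\big(\psi^2+|\nabla\psi|^2\big)e^{\beta\omega}.
\]
The choice $\beta=0$ bounds $\int_{B_{3/4}}e^\omega$. Moser's iteration, started at $\beta=1$, then bounds $\sup_{B_{1/2}}e^\omega$. The constants do not depend on $\delta$, and we let $\delta\to0$.
\end{proof}

In particular $p$, $\kappa(z)p$ and $m$ are comparable in $\Omega^\eps$.

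\begin{lemma}\label{l:est}
Let $(u,z)$ be a solution, $B_{2\rho}\subset\Omega^\eps$, and $o:=\osc_{B_{2\rho}}u$.
\begin{itemize}
\item[(a)] $\int_{B_\rho}p\,dx\le C\sqrt o\,\rho^{n-1}$.
\item[(b)] If $\rho\ge\eps$, then in $B_{\rho/4}$
\[
z\le C\sqrt o+Ce^{-c\rho/\eps},\qquad|z(x)-z(y)|\le C(|x-y|/\eps)^{1/2}.
\]
\item[(c)] For every $\delta>0$ there is $\delta'>0$ with the following property. If $\eps\le\rho\le1$ and $|\{u>\lambda\}\cap B_\rho|\le\delta'\rho^n$, then $u\le\lambda+\delta$ in $B_{\rho/2}$. The same holds for $-u$.
\end{itemize}
\end{lemma}

\begin{proof}
Testing with $(u-\inf_{B_{2\rho}}u)\varphi^2$, where $\varphi$ is a cut-off function, gives
\[
\int_{B_\rho}(p+\eta|\nabla u|^2)\le C(o\rho^{n-1}+\eta o^2\rho^{n-2}).
\]
This proves (a) if $\rho\ge\eta$. If $\rho<\eta$ it gives $\int_{B_\rho}|\nabla u|^2\le Co\rho^{n-2}$, and (a) follows from H\"older's inequality.

By (a), the measure $m\chi_{B_{\rho/2}}dx$ satisfies \eqref{pot} with $D=C\sqrt o$. The function $z-Y_\eps*(m\chi_{B_{\rho/2}})$ is bounded and solves the homogeneous equation in $B_{\rho/2}$. Hence this function and $\eps$ times its gradient are $O(e^{-c\rho/\eps})$ in $B_{\rho/4}$. This proves (b).

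For (c) we rescale to $\rho=1$. Let $\frac12\le r<R\le1$. Testing with $(u-\lambda_1)_+\varphi^2$ and using $|\nabla u|\le p+\ell/2$, we get
\[
\int_{B_r\cap\{u>\lambda_1\}}|\nabla u|\le\frac C{(R-r)^2}|\{u>\lambda_1\}\cap B_R| .
\]
By the Sobolev inequality, $(\lambda_2-\lambda_1)|\{u>\lambda_2\}\cap B_r|^{(n-1)/n}$ satisfies the same bound for $\lambda_2>\lambda_1$. De Giorgi's iteration concludes the proof.
\end{proof}

An \emph{admissible sequence in} $\Omega$ is a sequence of solutions with $\eta_k/\eps_k\to0$ and $\gamma_k\to\gamma\in[0,1]$, whose domains eventually contain every compact subset of $\Omega$. We also require that either $\eps_k\to0$ or $\Omega=\R^n$. After adding constants we take $u_k$ bounded. By Lemma~\ref{l:est}(a), $u_k$ is then bounded in $BV_\loc(\Omega)$.

\begin{lemma}\label{l:hard}
Along an admissible sequence, $\eta_k|\nabla u_k|^2\to0$ in $L^1_\loc(\Omega)$.
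\end{lemma}

\begin{proof}
We drop the index $k$. Let $H(x,\xi):=\min_P\big(|\xi-P|^2/\gamma+\kappa(z(x))|P|\big)$. This function is convex and $\ell$-Lipschitz in $\xi$, vanishes at $\xi=0$, and satisfies $|H(x,\xi)-H(y,\xi)|\le C|z(x)-z(y)||\xi|$. By convexity, $u$ minimizes $\int H(x,\nabla u)+\eta|\nabla u|^2$ among its compactly supported perturbations.

Let $u_\rho$ be a mollification of $u$ at the scale $\rho:=\sqrt{\eta\eps}$. Compare $u$ with $v:=u+\varphi(u_\rho-u)$, where $\varphi\in C^\infty_c(\Omega;[0,1])$. Jensen's inequality, Lemma~\ref{l:est}(b) and the $BV$ bound give
\[
\int\big(H(x,\nabla v)-H(x,\nabla u)\big)\le C\big((\rho/\eps)^{1/2}+\rho\big).
\]
Since $|\nabla u_\rho|\le C/\rho$, we also have
\[
\eta\int\big(|\nabla v|^2-|\nabla u|^2\big)\le-\eta\int\varphi|\nabla u|^2+C\eta/\rho+C\eta .
\]
Both $\rho/\eps$ and $\eta/\rho$ equal $\sqrt{\eta/\eps}$, which tends to zero.
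\end{proof}

We come to the identity on which the paper rests. Given $U\Subset U'\Subset\Omega$, define
\begin{equation}\label{T}
A:=K_\eps*(m\chi_{U'}),\qquad T:=\kappa(z)p\,(\Id-\nu\otimes\nu)+mA,\qquad w:=\kappa(z)p+zm,
\end{equation}
and
\[
B:=\gamma\Big(\frac{|\sigma^0|^2}4\Id-\frac{\sigma^0\otimes\sigma^0}2\Big)+\eta\big(|\nabla u|^2\Id-2\nabla u\otimes\nabla u\big).
\]
Both summands of $T$ are positive semidefinite. For small $\eps$ we have $|T|+w\le Cp$, by \eqref{pot}. A change of $U'$ modifies $A$ in $U$ by an exponentially small amount, so we do not record the choice of $U'$.

\begin{proposition}\label{p:stress}
For $\eps$ small and all $X\in C^2_c(U;\R^n)$,
\begin{equation}\label{stress}
\Big|\int(T+B):\nabla X\,dx\Big|\le C\eps\|X\|_{C^2}.
\end{equation}
\end{proposition}

\begin{proof}
The function $W:=\gamma|\sigma^0|^2/4+\kappa(z)p+\eta|\nabla u|^2$ satisfies $\nabla W=(\nabla^2u)\sigma-2m\nabla z$. Testing $\dive\sigma=0$ with $X\cdot\nabla u$, we obtain
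\[
\int(W\Id-\sigma\otimes\nabla u):\nabla X=2\int m\,X\cdot\nabla z .
\]
The tensor on the left equals $\kappa(z)p(\Id-\nu\otimes\nu)+B$.

As in Lemma~\ref{l:est}(b), $z-Y_\eps*(m\chi_{U'})$ is exponentially small in $C^1(U)$. Since $\nabla Y_\eps$ is odd, the right-hand side is, up to an error $C\eps\|X\|_\infty$,
\[
\int_{U'}\int_{U'}m(x)m(y)\big(X(x)-X(y)\big)\cdot\nabla Y_\eps(x-y)\,dy\,dx .
\]
Replace $X(x)-X(y)$ by $\nabla X(x)(x-y)$. By \eqref{pot} the error is at most $C\eps\|X\|_{C^2}$, and the double integral becomes $-\int mA:\nabla X$.
\end{proof}

Consider an admissible sequence with $\eps_k\to0$. After passing to a subsequence we have $u_k\to u$ in $L^1_\loc$, $\sigma_k\wto\sigma$ weakly in $L^2_\loc$, and
\[
p_k\wto\pi,\qquad\kappa(z_k)p_k\wto\Lambda,\qquad w_k\wto\Theta,\qquad T_k\wto\mathbf T
\]
as measures. Moreover $p_k\nu_k\wto P:=Du-\frac\gamma2\sigma\,dx$. We write $\nu_P:=dP/d|P|$.

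\begin{proposition}\label{p:limit}
With this notation the following statements hold.
\begin{itemize}
\item[(a)] $\dive\sigma=0$, $|\sigma|\le\ell$, and $(\sigma\cdot Du)=\frac\gamma2|\sigma|^2dx+\Lambda$. If $\gamma>0$, then $\sigma_k\to\sigma$ in $L^2_\loc$.
\item[(b)] On $\Omega\setminus J_u$ we have $\Theta=\Lambda=\ell\pi=\ell|P|$ and $\mathbf T=\ell(\Id-\nu_P\otimes\nu_P)|P|$.
\item[(c)] The measure $\mathbf T+\gamma\big(\frac14|\sigma|^2\Id-\frac12\sigma\otimes\sigma\big)dx$ is divergence free.
\item[(d)] $z_k^2/(4\eps_k)+\eps_k|\nabla z_k|^2\wto\Theta-\Lambda$.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma~\ref{l:est}(a), $\pi$ vanishes on $\Hn$-null sets, and in particular on $S_u\setminus J_u$. Let $x\notin S_u$ and $\delta>0$. By Lemma~\ref{l:est}(c) there is a ball around $x$ on which $\osc u_k\le\delta$ for large $k$. In a smaller ball, Lemma~\ref{l:est}(a),(b) and \eqref{pot} give $z_k+|A_k|\le C\sqrt\delta$. Hence, on $\Omega\setminus J_u$, we have $\Theta=\Lambda=\ell\pi$, and $m_kA_k$ does not contribute to $\mathbf T$.

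Lemma~\ref{l:hard} gives $\dive\sigma=0$ and $|\sigma|\le\ell$. Passing to the limit in \eqref{divcurl}, we find
\[
(\sigma\cdot Du)-\tfrac\gamma2|\sigma|^2dx=D\,dx+\Lambda .
\]
Here $D\ge0$ is the weak limit of $\frac12(\gamma_k|\sigma_k^0|^2-\gamma|\sigma|^2)$. By the properties of the pairing, the left-hand side is at most $\ell|P|$, and $|P|\le\pi$. Restricting to $\Omega\setminus J_u$ we deduce that $D=0$ and that $\pi=|P|$ there. This proves (a).

Disintegrate the limit of the images of $p_k\,dx$ under $x\mapsto(x,\nu_k(x))$ as $\pi\otimes\varpi_x$. The barycentre of $\varpi_x$ is $dP/d\pi$, which is a unit vector for $\pi$-a.e.\ $x\notin J_u$. Thus $\varpi_x$ is the Dirac mass at $\nu_P(x)$ for these $x$, and (b) follows.

Statement (c) follows from \eqref{stress}. For (d), test the equation for $z_k$ with $z_k\varphi$ and note that $\eps_k\int z_k^2\Delta\varphi\to0$.
\end{proof}

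\section{Proof for a flat crack}\label{s:flat}

We begin with the limits at the scale of the phase field.

\begin{lemma}\label{l:sheet}
Consider an admissible sequence in $\R^n$ with $\eps_k\to\eps>0$ and $\gamma_k\to0$. Assume that for every $R$
\[
\int_{B_R}\int_{B_R}(K_{\eps_k})_{nn}(x-y)\,m_k(x)m_k(y)\,dy\,dx\to0 .
\]
Then, along a subsequence, there are $a\ge0$ and a plane $\Pi=\{x_n=y_0\}$ with the following properties. The functions $u_k$ converge to a function which is constant on either side of $\Pi$ and jumps by $\pm a$. Moreover $z_k\to b(a)e^{-|x_n-y_0|/2\eps}$ locally uniformly. Finally,
\[
p_k,\qquad m_k,\qquad\kappa(z_k)p_k,\qquad w_k
\]
converge to $\Hn\res\Pi$ multiplied by $a$, $b(a)$, $ag'(a)$ and $g(a)$, respectively.
\end{lemma}

We call such a limit a \emph{sheet of opening} $a$.

\begin{proof}
By Lemmas~\ref{l:moser} and~\ref{l:est} we may assume that $z_k\to z\le1-c$ locally uniformly, $u_k\to u$, $p_k\wto\pi$ and $\sigma_k\wto\sigma$. The kernel $(K_\eps)_{nn}(x-y)$ is positive when $x_n\ne y_n$. Hence $\pi$ is carried by one horizontal plane $\Pi$. Since $|Du|\le\pi$, we have $|Du|=a\Hn\res\Pi$ for some $a\ge0$.

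By \eqref{divcurl} and Lemma~\ref{l:hard}, $\kappa(z)\pi=(\sigma\cdot Du)$. As $|\sigma|\le\kappa(z)$ and $z$ is continuous, this measure is at most $\kappa(z)|Du|$. So $\pi=|Du|$, and
\[
-\eps\Delta z+\frac z{4\eps}=\frac a2|\kappa'(z)|\,\Hn\res\Pi .
\]
Let $b^+:=\sup_\Pi z$. By the maximum principle in the two half-spaces, $\psi:=b^+e^{-|x_n-y_0|/2\eps}-z\ge0$. The function $z$ is uniformly continuous. Replacing it with a limit of horizontal translates, we may assume that $\psi$ vanishes at a point of $\Pi$. Now
\[
-\eps\Delta\psi+\frac\psi{4\eps}=\Big(b^+-\frac a2|\kappa'(z)|\Big)\Hn\res\Pi ,
\]
and the strong maximum principle excludes $2b^+>a|\kappa'(b^+)|$. Thus $b^+\le b(a)$, by \eqref{k2}. In the same way $\inf_\Pi z\ge b(a)$. This identifies $z$. The remaining limits follow from $2b(a)=a|\kappa'(b(a))|$.
\end{proof}

Let $Q:=(-1,1)^n$ and $\Pi_0:=\{x_n=0\}$. A \emph{flat sequence with data} $(s,t,\theta)$, where $s>0$, is an admissible sequence in $Q$ such that $\eps_k\to0$, $\gamma_k\to0$, and
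\[
u_k\to s\chi_{\{x_n>0\}},\qquad\Lambda=st\,\Hn\res\Pi_0,\qquad\Theta=\theta\,\Hn\res\Pi_0 .
\]
The numbers $s$, $t$ and $\theta$ are the opening, the traction and the surface energy. We denote by $\mathcal S$ the set of all such triples. By a diagonal argument, $\mathcal S$ is closed in $\{s>0\}$.

In the rest of this section we fix a flat sequence. Away from $\Pi_0$ we have $p_k\to0$ in $L^1_\loc$, by Proposition~\ref{p:limit}(b), and $u_k$ converges locally uniformly, by Lemma~\ref{l:est}(c).

\begin{lemma}\label{l:iso}
We have $(T_k)_{nn}\to0$ and $T_k-w_k\Id'\to0$ in $L^1_\loc(Q)$.

Moreover, for $U\Subset Q$ there are sets $G_k\subset U$ with $\int_{U\setminus G_k}p_k\to0$ and the following property. Whenever $x_k\in G_k$, Lemma~\ref{l:sheet} applies to $(u_k,z_k)(x_k+\eps_k\,\cdot)$, and every limit sheet with positive opening passes through the origin.
\end{lemma}

\begin{proof}
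The measure $\mathbf T$ is divergence free and carried by $\Pi_0$. Testing with $X=x_n\varphi e_n$ gives $\mathbf T_{nn}=0$. Both summands in \eqref{T} are positive semidefinite, so
\begin{equation}\label{tilt}
p_k\big(1-(\nu_k\cdot e_n)^2\big)\to0,\qquad m_k(A_k)_{nn}\to0\qquad\text{in }L^1_\loc(Q).
\end{equation}

Fix $R$ and $\delta$, and consider the set of $x\in U$ with $\int_{B_{R\eps_k}(x)}(T_k)_{nn}>\delta\eps_k^{n-1}$. By \eqref{tilt}, it can be covered by $o(\eps_k^{1-n})$ balls of radius $2R\eps_k$. By Lemma~\ref{l:est}(a), the integral of $p_k$ over it tends to zero. Let $R\to\infty$ and $\delta\to0$ slowly with $k$, and remove also the points where $(A_k)_{nn}>\delta$. We obtain sets $G_k$ such that, for $x_k\in G_k$, the rescaled solutions satisfy the hypothesis of Lemma~\ref{l:sheet} and $(A_k)_{nn}(x_k)\to0$.

By the remark following \eqref{pot}, $A_k(x_k)$ converges along a subsequence to $b(a)\int_\Pi K_1\,d\Hn$. If $a>0$, the $nn$ entry of this matrix vanishes only when $0\in\Pi$. In all cases \eqref{kernel} gives $A_k(x_k)-z_k(x_k)\Id'\to0$. Therefore $m_k(A_k-z_k\Id')\to0$ in $L^1(U)$. Together with \eqref{tilt} this proves that $T_k-w_k\Id'\to0$.
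\end{proof}

Let $I:=(-\frac12,\frac12)$, $Q_0:=I^{n-1}$ and $Q_1:=(-\frac34,\frac34)^{n-1}$. We write $\bar f(x'):=\int_If(x',x_n)\,dx_n$. The next lemma excludes folds of the level sets.

\begin{lemma}\label{l:mono}
We have $|\nabla'u_k|+(\partial_nu_k)_-\to0$ in $L^1_\loc(Q)$, and $\bar p_k\to s$ in $L^1(Q_1)$.
\end{lemma}

\begin{proof}
The statement on $\nabla'u_k$ follows from \eqref{tilt} and from $|\nabla u_k|\le p_k+C\gamma_k$.

Let $v_k(x',\cdot):=u_k(x',\cdot)^\uparrow$ on $I$. We work locally in $x'$. By the contraction properties, $v_k-u_k\to0$ in $L^1$, and thus in $L^2$. For the same reason $\nabla'v_k\to0$ in $L^1$ and, using also \eqref{iso}, $\|\nabla v_k\|_{L^2}\le\|\nabla u_k\|_{L^2}$.

Test $\dive\sigma_k=0$ with $\varphi(u_k-v_k)$, where $\varphi\ge0$ is a cut-off function. By Lemma~\ref{l:hard} we get
\[
\int\varphi\,\sigma_k^0\cdot(\nabla u_k-\nabla v_k)\to0 .
\]
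Now $\sigma^0_k\cdot\nabla u_k\ge\kappa(z_k)|\partial_nu_k|-C\gamma_k$. By \eqref{iso}, $\sigma_k^0\cdot\nabla v_k\le\kappa(z_k)(\partial_nu_k)_++\ell|\nabla'v_k|$. Hence $\int\varphi\,\kappa(z_k)(\partial_nu_k)_-\to0$, and we conclude with Lemma~\ref{l:moser}.

It follows that $\bar p_k-\big(u_k(\cdot,\frac12)-u_k(\cdot,-\frac12)\big)\to0$ in $L^1(Q_1)$. The difference in parentheses tends to $s$ uniformly.
\end{proof}

Since $\bar w_k\le C\bar p_k$, the functions $\bar w_k$ are equi-integrable. They converge weakly to $\theta$. We now show that they do not oscillate on any scale much larger than $\eps_k$.

\begin{lemma}\label{l:const}
For every $\delta>0$ there is $L\ge1$ with the following property. For large $k$, every family of disjoint cubes $q\subset Q_0$ with sides at least $L\eps_k$ satisfies
\[
\sum_q\Big|\int_q(\bar w_k-\theta)\,dx'\Big|\le\delta .
\]
\end{lemma}

\begin{proof}
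If not, the inequality fails along a subsequence with $L=L_k\to\infty$. Let $R_k:=\sqrt{L_k}$, and let $\varrho_k$ be an even mollifier in $\R^{n-1}$ at the scale $R_k\eps_k$. This scale tends to zero, since $L_k\eps_k\le1$.

Given $X\in C^1_c(Q_1;\R^{n-1})$, apply \eqref{stress} to the horizontal field $\varphi(x_n)(\varrho_k*X)(x')$, where $\varphi\in C_c^\infty(I)$ equals $1$ near $0$. The $C^2$ norm of this field is at most $C\|X\|_{C^1}/(R_k\eps_k)$. Moreover $B_k\to0$ in $L^1_\loc$. Lemma~\ref{l:iso} therefore yields
\[
\Big|\int(\varrho_k*\bar w_k)\dive X\,dx'\Big|\le\big(o(1)+C/R_k\big)\|X\|_{C^1}.
\]
By Lemma~\ref{l:allard}, $\varrho_k*\bar w_k\to\theta$ in $L^1(Q_0)$.

Finally, $\sum_q|\int_q(\bar w_k-\varrho_k*\bar w_k)|$ is bounded by a multiple of the integral of $\bar w_k$ over the $R_k\eps_k$-neighbourhood of $\bigcup_q\partial q$. This set has measure at most $CR_k/L_k$, so the sum tends to zero by equi-integrability. This is a contradiction.
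\end{proof}

\section{Proof in the general case}\label{s:gen}

We first reduce to flat sequences by blow-up.

\begin{proposition}\label{p:blow}
In the setting of Proposition~\ref{p:limit}, write $\Theta\res J_u=\theta\,\Hn\res J_u$. Then $([u],\sigma\cdot\nu_u,\theta)\in\mathcal S$ at $\Hn$-a.e.\ point of $J_u$, and
\[
\mathbf T\res J_u=\theta\,(\Id-\nu_u\otimes\nu_u)\,\Hn\res J_u .
\]
\end{proposition}

\begin{proof}
By Proposition~\ref{p:limit}(a), the density of $\Lambda$ on $J_u$ is $[u]\,\sigma\cdot\nu_u$. At $\Hn$-a.e.\ $x\in J_u$ the blow-ups of $u$ converge to the pure jump with values $u^\pm(x)$. The blow-ups of $\Lambda$, $\Theta$ and $\mathbf T$, normalized by $r^{n-1}$, converge to their densities at $x$ times $\Hn\res\nu_u(x)^\perp$.

Rotate so that $\nu_u(x)=e_n$. Take $r_j\to0$, and let $k_j\to\infty$ fast enough. Then the functions $(u_{k_j}-u^-(x),z_{k_j})(x+r_j\,\cdot)$ form a flat sequence with the stated data. Along it $T_{k_j}$ converges to the blow-up of $\mathbf T$, which is identified by Lemma~\ref{l:iso}.
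\end{proof}

It remains to determine $\mathcal S$. The next proposition says that a flat crack either is a single sheet or splits into cracks of definite size.

\begin{proposition}\label{p:split}
For every $t_1<\ell$ there is $s_0>0$ such that the following holds for all $(s,t,\theta)\in\mathcal S$.
\begin{itemize}
\item[$(-)$] Let $t\le t_1$. Then either $\theta=g(s)$ and $g'(s)\le t$, or there are finitely many, and at least two, triples $(s_i,t^i,\theta_i)\in\mathcal S$ with
\begin{equation}\label{split}
s_i\ge s_0,\qquad\sum_is_i=s,\qquad\sum_i\theta_i=\theta,
\end{equation}
and $t^i\le t$ for all $i$.
\item[$(+)$] Let $\theta\le t_1s$. Then either $\theta=g(s)$ and $g'(s)\ge t$, or there are finitely many, and at least two, triples in $\mathcal S$ which satisfy \eqref{split} and $t^i\ge t$ for all $i$.
\end{itemize}
\end{proposition}

\begin{proof}
Set $t_2:=(t_1+\ell)/2$. By Lemma~\ref{l:est}(b),(c) there is $s_0>0$ with the following property. Suppose that an admissible sequence with $\eps_k\to0$ converges to a function whose oscillation near a point is less than $s_0$. Then $\kappa(z_k)\ge t_2$ in a neighbourhood of that point, for large $k$.

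Fix a flat sequence with data $(s,t,\theta)$, and a small $\delta>0$. The constants in $O(\delta)$ may depend on $s$, but not on $\delta$ or $k$.

\smallskip
\emph{Step 1: two level sets.} We have
\[
|\nabla u_k|\,|\sigma_k-\kappa(z_k)\nu_k|\le2\eta_k|\nabla u_k|^2+C\gamma_k .
\]
By Lemmas~\ref{l:hard} and~\ref{l:mono}, the functions $|\nabla u_k|\xi_k$ therefore tend to zero in $L^1_\loc(Q)$, where
\[
\xi_k:=|\nu_k-e_n|+|\sigma_k-\kappa(z_k)\nu_k| .
\]
By the coarea formula we can choose $\lambda_k^-\in(\delta,2\delta)$ and $\lambda_k^+\in(s-2\delta,s-\delta)$ as follows. The sets $E_k^\pm:=\{u_k>\lambda_k^\pm\}$ have locally finite perimeter and inner normal $\nu_k$. The integrals of $\xi_k$ over $\partial^*E_k^\pm\cap(Q_1\times I)$ tend to zero. Moreover
\begin{equation}\label{gauss}
\int_{\partial^*E_k^\pm}\varphi\,\sigma_k\cdot\nu_k\,d\Hn=-\int_{E_k^\pm}\sigma_k\cdot\nabla\varphi\,dx\qquad\text{for all }\varphi\in C^1_c(Q).
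\end{equation}
Indeed, \eqref{gauss} holds at almost every level, as one sees by testing with $\varphi\,\psi(u_k)$.

We collect all errors in a measure on $Q_1$:
\begin{align*}
\mathcal E_k(D):={}&\int_{D\times I}\big((T_k)_{nn}+|\nabla'u_k|+(\partial_nu_k)_-\big)dx+\int_D|\bar p_k-s|\,dx'\\
&+\sum_\pm\int_{\partial^*E^\pm_k\cap(D\times I)}\xi_k\,d\Hn .
\end{align*}
Its total mass tends to zero.

Define the heights $H_k^\pm(x'):=\frac12-\overline{\chi_{E_k^\pm}}(x')$. They satisfy $H_k^-\le H_k^+$ and $|DH_k^\pm|\le\mathcal E_k$. Since $u_k$ converges uniformly away from $\Pi_0$, they tend to zero uniformly on $Q_1$. The vertical slice of $E_k^\pm$ over $x'$ is the interval $(H^\pm_k(x'),\frac12)$, unless it contains a boundary point with $\nu_k\cdot e_n<0$. By the area formula, the exceptional points $x'\in D$ have measure at most $\mathcal E_k(D)$.

\smallskip
\emph{Step 2: choice of a cube.} Let $L$ be given by Lemma~\ref{l:const} with $\delta^2$ in place of $\delta$. Consider the maximal dyadic subcubes $q$ of $Q_0$ whose side $\rho$ satisfies
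\begin{equation}\label{stop}
\frac1{|q|}\int_q(H_k^+-H_k^-)\,dx'>\delta\rho\qquad\text{or}\qquad\rho<2L\eps_k .
\end{equation}
They form a partition of $Q_0$, and their sides tend to zero uniformly as $k\to\infty$. By maximality $\rho\ge L\eps_k$, and the mean in \eqref{stop} is at most $2^n\delta\rho$.

Call such a cube \emph{good} if two conditions hold. First, the mean of $\bar w_k$ over $q$ differs from $\theta$ by at most $\delta$. Second, $q$ contains a point at which the maximal function of $\mathcal E_k$ is at most $\mathcal E_k(Q_1)^{1/2}$. By Lemma~\ref{l:const} and the maximal inequality, the other cubes have total measure at most $\delta+o(1)$.

The function $\overline{\kappa(z_k)p_k}$ is bounded by $\ell\bar p_k$, and its integral over $Q_0$ tends to $st$. By Lemma~\ref{l:mono} there is thus a good cube on which its mean is at most $st+C\delta$. There is also one on which its mean is at least $st-C\delta$. We let $q_k$ be the former in case $(-)$ and the latter in case $(+)$.

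Along a subsequence these means converge to some number $st'$. In both cases
\begin{equation}\label{tprime}
t'\le t_1+O(\delta).
\end{equation}
In case $(+)$ this follows from $\kappa(z_k)p_k\le w_k$.

\smallskip
\emph{Step 3: the limit over $q_k$.} Translate and rescale by the side of $q_k$, so that $q_k$ becomes $Q_0$ and $H_k^-$ has mean zero on it. We keep the same notation for the rescaled objects. They form an admissible sequence in $\R^n$ with $\gamma_k\to0$. Since $q_k$ is good, the rescaled measure $\mathcal E_k$ tends to zero on bounded sets.

Hence, along a subsequence, $u_k$ converges to a nondecreasing function $u(x_n)$, and $p_k\wto\pi=dx'\otimes du$. By Poincar\'e's inequality, $H_k^-\to0$ and $H_k^+\to d$ in $L^1(Q_0)$, for some $d\in[0,2^n\delta]$. So $E^-_k$ and $E^+_k$ converge locally in $Q_0\times\R$ to $\{x_n>0\}$ and $\{x_n>d\}$.

Let $V\supset[0,d]$ be a bounded open interval. For all $x'\in Q_0$ outside a set of measure $o(1)$, we have $u_k\le2\delta$ below $V$ and $u_k\ge s-2\delta$ above $V$. For such $x'$, the integral of $\partial_nu_k$ over the rest of the rescaled interval $I$ is at most $4\delta+o(1)$. The exceptional $x'$ contribute $o(1)$ to $\int p_k$, because $\bar p_k\to s$ in $L^1(Q_0)$. Thus the integral of $p_k$ over the part of the column outside $Q_0\times V$ is at most $4\delta+o(1)$.

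Since $w_k\le Cp_k$, on the slab $\Sigma:=Q_0\times[0,d]$ the limit measures satisfy
\begin{equation}\label{slab}
\pi(\Sigma)=s+O(\delta),\qquad\Lambda(\Sigma)=st'+O(\delta),\qquad\Theta(\Sigma)=\theta+O(\delta).
\end{equation}
We may assume that the rescaled parameters $\eps_k$ converge.

\smallskip
\emph{Step 4: the limit of $\eps_k$ is positive.} In this case Lemma~\ref{l:sheet} applies, since $(T_k)_{nn}\to0$ locally. By \eqref{slab}, the limit is a sheet of opening $s+O(\delta)$, and
\begin{equation}\label{one}
\theta=g(s)+O(\delta),\qquad t'=g'\big(s+O(\delta)\big)+O(\delta).
\end{equation}

\smallskip
\emph{Step 5: $\eps_k\to0$.} In this case $q_k$ was selected by the first condition in \eqref{stop}, so $d\ge\delta$. Propositions~\ref{p:limit} and~\ref{p:blow} apply, with $\gamma=0$.

Let $\Psi(y):=\int_{Q_0}\sigma_n(x',y)\,dx'$ be the flux. Since $\sigma$ is bounded and divergence free, $\Psi$ is Lipschitz continuous, with constant at most $2(n-1)\ell$. From $\Lambda=(\sigma\cdot Du)$ we get $\Lambda(Q_0\times S)=\int_S\Psi\,du$ for every Borel set $S\subset\R$. By \eqref{slab} and \eqref{tprime}, for small $\delta$,
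\begin{equation}\label{flux}
\Psi=t'+O(\delta)<t_2\qquad\text{on }[0,d].
\end{equation}
On the diffuse part of $du$ we have $\Psi=\ell$, by Proposition~\ref{p:limit}(b). At an atom smaller than $s_0$ we have $\Psi\ge t_2$, by the choice of $s_0$. Hence the restriction of $du$ to $[0,d]$ consists of finitely many atoms $s_i\ge s_0$, located at points $y_i$.

We claim that $0$ and $d$ are among the $y_i$. Suppose that $0$ is not. Then $\kappa(z_k)\ge t_2$ near $\overline{Q_0}\times\{0\}$ for large $k$. Use \eqref{gauss} for $E_k^-$, with $\varphi\ge0$ supported in that neighbourhood and in $Q_0\times\R$. The integral of $\xi_k$ over $\partial^*E^-_k$ tends to zero, and the perimeter is lower semicontinuous. Therefore
\[
-\int_{\{x_n>0\}}\sigma\cdot\nabla\varphi\,dx\ge t_2\int_{Q_0}\varphi(x',0)\,dx' .
\]
Letting $\varphi(\cdot,0)\uparrow1$ we find $\Psi(0)\ge t_2$, which contradicts \eqref{flux}. The same argument with $E_k^+$ applies to $d$. So there are at least two atoms.

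By Propositions~\ref{p:limit}(b) and~\ref{p:blow}, $\mathbf T=\Theta\,\Id'$. This tensor is divergence free, so the density $\theta_i$ of $\Theta$ on $\{x_n=y_i\}$ is constant. By Proposition~\ref{p:blow}, $(s_i,\sigma_n(x',y_i),\theta_i)\in\mathcal S$ for a.e.\ $x'$. The mean of $\sigma_n(\cdot,y_i)$ over $Q_0$ is $\Psi(y_i)=t'+O(\delta)$.

We can thus choose $t^i$ with $(s_i,t^i,\theta_i)\in\mathcal S$, and with $t^i\le t+C\delta$ in case $(-)$, or $t^i\ge t-C\delta$ in case $(+)$. By \eqref{slab}, the two sums in \eqref{split} are correct up to $O(\delta)$.

\smallskip
\emph{Conclusion.} Let $\delta\to0$ along a sequence. If Step 4 occurs infinitely often, \eqref{one} gives the first alternative. Otherwise we obtain the second, because the number of atoms is bounded and $\mathcal S$ is closed.
\end{proof}

\begin{proposition}\label{p:int}
If $(s,t,\theta)\in\mathcal S$, there is $N\in\N\cup\{\infty\}$ such that $t=g'(s/N)$ and $\theta=g_N(s)$.
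\end{proposition}

\begin{proof}
By Lemma~\ref{l:mono}, $\pi=s\Hn\res\Pi_0$, and so $t\le\ell$. If $t=\ell$, then $(\ell-\kappa(z_k))p_k\to0$ in $L^1_\loc$. This implies $z_km_k\to0$, so that $\theta=\ell s$, and we take $N=\infty$.

Let $t<\ell$. Apply Proposition~\ref{p:split}$(-)$ with $t_1=t$, and then apply it again to each piece. Every splitting lowers the opening by at least $s_0$, so the process ends. It produces $a_1,\dots,a_N>0$ with
\[
\sum_ja_j=s,\qquad\sum_jg(a_j)=\theta,\qquad g'(a_j)\le t .
\]
In particular $t>0$. Define $a>0$ by $g'(a)=t$. Then $a_j\ge a$, and therefore
\begin{equation}\label{ratio}
\frac\theta s\le\frac{g(a)}a<\ell,
\end{equation}
with equality in the first inequality only if $a_j=a$ for all $j$.

Now apply Proposition~\ref{p:split}$(+)$ with $t_1=g(a)/a$. If the crack splits, keep one piece with $\theta_i/s_i\le\theta/s$, and repeat. The process ends with some $a'>0$ such that $g(a')/a'\le\theta/s$ and $g'(a')\ge t$. The latter inequality gives $a'\le a$, and hence $g(a)/a\le\theta/s$.

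Thus equality holds in \eqref{ratio}. It follows that $s=Na$ and $\theta=Ng(a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Apply Proposition~\ref{p:limit} with $\gamma=1$. Part (d) gives $z_k\to0$. Let $P^a=\nabla u-\sigma/2$ be the density of the absolutely continuous part of $P$. Parts (a) and (b) give $\sigma\cdot P^a=\ell|P^a|$ a.e., and they identify the singular part of $(\sigma\cdot Du)$ outside $J_u$.

Since $|\sigma|\le\ell$, either $P^a=0$ and $\sigma=2\nabla u$, or $\sigma=\ell P^a/|P^a|$. In both cases $\sigma=h'(|\nabla u|)\nabla u/|\nabla u|$, and
\[
h(|\nabla u|)=\tfrac14|\sigma|^2+\ell|P^a|,\qquad\sigma\otimes\nabla u=\tfrac12\sigma\otimes\sigma+\ell|P^a|\,\nu_P\otimes\nu_P .
\]
This proves (i).

Propositions~\ref{p:blow} and~\ref{p:int} give (ii), together with $\theta=g_N([u])$. The function $N$ is determined by $[u]$ and $\sigma\cdot\nu_u$, so it can be chosen Borel.

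By Lemma~\ref{l:hard} and Proposition~\ref{p:limit}(a),(d), the energy densities converge to $\frac14|\sigma|^2dx+\Theta$. This is (iii). Finally, (iv) is Proposition~\ref{p:limit}(c), with $\mathbf T$ given by Propositions~\ref{p:limit}(b) and~\ref{p:blow}.
\end{proof}

\section{Further results}\label{s:further}

We now prove Theorem~\ref{t:index}. The idea is that two superposed sheets can lower their energy by exchanging some of their opening.

\begin{proof}[Proof of Theorem~\ref{t:index}]
Let the index be at most $j$. With at most $j$ exceptions, every point has a neighbourhood in which $(u_k,z_k)$ is not unstable for infinitely many $k$. Fix a regular point $x_0$ with this property, at which Proposition~\ref{p:blow} applies. We pass to the corresponding subsequence, and normalize $u^-(x_0)=0$ and $u^+(x_0)=s$.

\smallskip
\emph{Step 1: the second variation.} Let $\psi\in C_c^1((0,s))$. Since $x_0$ is regular, there is a small ball $B$ around $x_0$ in which $\psi(u_k)$ and $\psi'(u_k)$ tend to zero in $L^2$. Take $\varphi\in C^\infty_c(B)$ with $\varphi=1$ near $x_0$, and set
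\[
f_k:=\varphi\,\psi(u_k),\qquad q_k:=\varphi\,\psi'(u_k),\qquad\zeta_k:=Y_{\eps_k}*(m_kq_k).
\]
We write $D_k(\zeta):=\int\zeta^2/(4\eps_k)+\eps_k|\nabla\zeta|^2$. By \eqref{pot}, $\zeta_k$ is bounded, and so is $D_k(\zeta_k)=\int m_kq_k\zeta_k$.

Let $\hat\zeta_k$ be the product of $\zeta_k$ with a fixed cut-off function in $B$ which equals $1$ on the support of $\varphi$. This is an admissible variation of $z_k$. Indeed, $z_k\le1-c$ in $B$, and by the strong maximum principle either $z_k>0$ in $B$, or $z_k$ and $m_k$ vanish there.

Fix $R>0$. We estimate the energy of $(u_k+tRf_k,\,z_k+t\hat\zeta_k)$ from above by choosing $P=(1+tRq_k)p_k\nu_k$ in \eqref{Feps}. The resulting function of $t$ is $C^2$ near $0$, and it equals the energy of $(u_k,z_k)$ at $t=0$. Its derivative at $0$ vanishes by \eqref{EL}. The coefficient of $t^2$ is
\begin{multline*}
R^2\int\Big(\big|\tfrac12q_k\sigma_k^0+\psi(u_k)\nabla\varphi\big|^2+\eta_{\eps_k}|\nabla f_k|^2\Big)-2R\,D_k(\zeta_k)\\
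+\frac12\int\kappa''(z_k)\hat\zeta_k^2\,p_k+D_k(\hat\zeta_k).
\end{multline*}
This number is nonnegative, because $(u_k,z_k)$ is not unstable in $B$. The first integral tends to zero, by the choice of $B$ and Lemma~\ref{l:hard}. The last two terms are bounded. Since $R$ is arbitrary, $D_k(\zeta_k)\to0$.

\smallskip
\emph{Step 2: every sheet carries the whole opening.} Blow up at $x_0$ as in Proposition~\ref{p:blow}. We can choose the diagonal sequence so that the rescaled energies $D_k(\zeta_k)$ still tend to zero, for all $\psi$ in a countable dense subset of $C^1_c((0,s))$.

The functions $\zeta_k$ are uniformly H\"older continuous at the scale $\eps_k$. Hence, for each $\delta>0$, the set $\{|\zeta_k|>\delta\}$ is covered by $o(\eps_k^{1-n})$ balls of radius $\eps_k$. We may therefore shrink the sets $G_k$ of Lemma~\ref{l:iso}, with $U=Q_1\times I$, so that $\zeta_k(x_k)\to0$ for all these $\psi$ whenever $x_k\in G_k$.

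Suppose that the limit at $x_k\in G_k$ is a sheet of opening $a>0$, with values $\lambda$ and $\lambda+a$ on its two sides. These values lie in $[0,s]$, by Lemma~\ref{l:est}(c). In Lemma~\ref{l:sheet} the limit of $p_k$ is $|Du|$, so $p_k(\nu_k\mp e_n)\to0$ in $L^1_\loc$, the sign being that of the jump. It follows that $p_k\psi'(u_k)$ converges to $\psi(\lambda+a)-\psi(\lambda)$ times $\Hn\res\Pi$. By \eqref{kernel},
\[
0=\lim_k\zeta_k(x_k)=\tfrac12|\kappa'(b(a))|\,\big(\psi(\lambda+a)-\psi(\lambda)\big)
\]
for all these $\psi$. Hence $\lambda=0$ and $a=s$.

\smallskip
\emph{Step 3: conclusion.} Assume $N(x_0)<\infty$, so that the traction is less than $\ell$. Then there is $c>0$ such that, for large $k$, the set $G_k':=G_k\cap(Q_0\times I)\cap\{z_k\ge c\}$ satisfies $\int_{G'_k}p_k\ge c$. By Step 2, every limit at points of $G'_k$ is a sheet of opening $s$ through the origin.

Fix $\delta>0$ and take $L$ from Lemma~\ref{l:const}. Divide $Q_0$ into equal cubes with side between $L\eps_k$ and $2L\eps_k$, and consider those whose column meets $G_k'$. By Lemma~\ref{l:mono}, their total measure is at least some $c'>0$ independent of $\delta$.

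Over each of these cubes the sheet contributes $s+o(1)$ to the mean of $\bar p_k$, and $g(s)+o(1)$ to the mean of $\bar w_k$. Since $\bar p_k\to s$ in $L^1$ and $w_k\le Cp_k$, the remaining parts of these columns contribute $o(1)$ in total. Lemma~\ref{l:const} now gives $c'|\theta-g(s)|\le\delta$. Letting $\delta\to0$ we obtain $g_N(s)=g(s)$, that is, $N(x_0)=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACF} R. Alessi, F. Colasanto, M. Focardi, \emph{Phase-field modelling of cohesive fracture. Part I: $\Gamma$-convergence results}, arXiv:2507.12169.

\bibitem{AMV} R. Alessi, J.-J. Marigo, S. Vidoli, \emph{Gradient damage models coupled with plasticity and nucleation of cohesive cracks}, Arch. Ration. Mech. Anal. 214 (2014), 575--615.

\bibitem{All} W. K. Allard, \emph{An integrality theorem and a regularity theorem for surfaces whose first variation with respect to a parametric elliptic integrand is controlled}, Proc. Sympos. Pure Math. 44 (1986), 1--28.

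\bibitem{AFP} L. Ambrosio, N. Fusco, D. Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.

\bibitem{AT} L. Ambrosio, V. M. Tortorelli, \emph{Approximation of functionals depending on jumps by elliptic functionals via $\Gamma$-convergence}, Comm. Pure Appl. Math. 43 (1990), 999--1036.

\bibitem{Anz} G. Anzellotti, \emph{Pairings between measures and bounded functions and compensated compactness}, Ann. Mat. Pura Appl. 135 (1983), 293--318.

\bibitem{BMR} J.-F. Babadjian, V. Millot, R. Rodiac, \emph{On the convergence of critical points of the Ambrosio--Tortorelli functional}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire 41 (2024).

\bibitem{BRR} J.-F. Babadjian, M. Rakovsky, R. Rodiac, \emph{Critical points of the two-dimensional Ambrosio--Tortorelli functional with convergence of the phase-field energy}, arXiv:2601.10875.

\bibitem{Bar} G. I. Barenblatt, \emph{The mathematical theory of equilibrium cracks in brittle fracture}, Adv. Appl. Mech. 7 (1962), 55--129.

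\bibitem{BBBB} R. E. Barlow, D. J. Bartholomew, J. M. Bremner, H. D. Brunk, \emph{Statistical inference under order restrictions}, Wiley, 1972.

\bibitem{Bet} F. Bethuel, \emph{Asymptotics for two-dimensional vectorial Allen--Cahn systems}, Acta Math. 234 (2025).

\bibitem{BI} M. Bonacini, F. Iurlano, \emph{Convergence of critical points for a phase-field approximation of 1D cohesive fracture energies}, Calc. Var. Partial Differential Equations 63 (2024); arXiv:2309.17064.

\bibitem{BMMZ} B. Bourdin, J.-J. Marigo, C. Maurini, C. Zolesi, \emph{A variational approach to fracture incorporating any convex strength criterion}, arXiv:2506.22558.

\bibitem{BM} B. Bourdin, C. Maurini, \emph{Strength-degradation phase-field regularization of cohesive fracture: the antiplane case}, arXiv:2607.29157.

\bibitem{Col} F. Colasanto, \emph{Phase-field approximation of vectorial cohesive models}, arXiv:2610.06206.

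\bibitem{CFI} S. Conti, M. Focardi, F. Iurlano, \emph{Phase field approximation of cohesive fracture models}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire 33 (2016), 1033--1067; arXiv:1405.6883.

\bibitem{CFI2} S. Conti, M. Focardi, F. Iurlano, \emph{Phase-field approximation of a vectorial, geometrically nonlinear cohesive fracture energy}, Arch. Ration. Mech. Anal. 248 (2024); arXiv:2205.06541.

\bibitem{CT} M. G. Crandall, L. Tartar, \emph{Some relations between nonexpansive and order preserving mappings}, Proc. Amer. Math. Soc. 78 (1980), 385--390.

\bibitem{CDC} G. Crasta, V. De Cicco, \emph{Anzellotti's pairing theory and the Gauss--Green theorem}, Adv. Math. 343 (2019), 935--970.

\bibitem{DOT} G. Dal Maso, G. Orlando, R. Toader, \emph{Fracture models for elasto-plastic materials as limits of gradient damage models coupled with plasticity: the antiplane case}, Calc. Var. Partial Differential Equations 55 (2016), Art. 45.

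\bibitem{DDG} G. De Philippis, A. De Rosa, F. Ghiraldin, \emph{Rectifiability of varifolds with locally bounded first variation with respect to anisotropic surface energies}, Comm. Pure Appl. Math. 71 (2018), 1123--1148.

\bibitem{FLS} G. A. Francfort, N. Q. Le, S. Serfaty, \emph{Critical points of Ambrosio--Tortorelli converge to critical points of Mumford--Shah in the one-dimensional Dirichlet case}, ESAIM Control Optim. Calc. Var. 15 (2009), 576--598.

\bibitem{HT} J. E. Hutchinson, Y. Tonegawa, \emph{Convergence of phase interfaces in the van der Waals--Cahn--Hilliard theory}, Calc. Var. Partial Differential Equations 10 (2000), 49--84.

\bibitem{IK} J. H. Irving, J. G. Kirkwood, \emph{The statistical mechanical theory of transport processes. IV. The equations of hydrodynamics}, J. Chem. Phys. 18 (1950), 817--829.

\bibitem{MNVD} E. Maggiorelli, M. Negri, F. Vicentini, L. De Lorenzis, \emph{$\Gamma$-convergence for a phase-field cohesive energy}, Mech. Mater. 215 (2026), 105606; arXiv:2511.00016.

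\bibitem{Mod} L. Modica, \emph{A gradient bound and a Liouville theorem for nonlinear Poisson equations}, Comm. Pure Appl. Math. 38 (1985), 679--684.

\bibitem{VHCD} F. Vicentini, J. Heinzmann, P. Carrara, L. De Lorenzis, \emph{Variational phase-field modeling of cohesive fracture with flexibly tunable strength surface}, J. Mech. Phys. Solids 207 (2026), 106424; arXiv:2506.12188.

\end{thebibliography}

\end{document}
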